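\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\zero{{\bf 0}}
\def\F{\mathbb{F}_2}
\def\R{\mathbb{R}}

\title{A rank argument for colourful simplicial depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deza, Meunier, and Sarrabezolles proved that an octahedral system with $n$ classes of size $m$ and no isolated vertex has at least $\frac12m^2+\frac52m-11$ edges when $4\leq m\leq n$. We give a one-page proof based on a dimension count over $\F$. It yields the exact minimum, $\min(m^2,n(m-2)+2)$, for all $m$ and $n$, and hence also Sarrabezolles' lower bound $d^2+1$ for colourful simplicial depth. The minimum for classes of unequal sizes is determined as well.
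\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}
Let $V_1,\ldots,V_n$ be disjoint finite sets, called {\em classes}, of at least two vertices each. Let $E$ be a set of {\em edges}, each consisting of one vertex from every class. The hypergraph $(V_1,\ldots,V_n,E)$ is an {\em octahedral system} if it meets the {\em parity condition}: whenever two vertices are chosen in every class, an even number of edges use only chosen vertices. A vertex is {\em isolated} if no edge contains it.

The motivation is geometric. Take $d+1$ sets, or colours, of $d+1$ points in $\R^d$, each having $\zero$ in its convex hull, with the points and $\zero$ in general position. A simplex is {\em colourful} if it has one vertex of each colour, and $\mu(d)$ is the least possible number of colourful simplices containing $\zero$. These simplices satisfy the parity condition by the Octahedron Lemma~\cite{BM07,DHST06}, and every point is a vertex of one of them by B\'ar\'any's theorem~\cite[Theorem~2.3]{Bar82}. They therefore form an octahedral system without isolated vertex.

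Deza, Huang, Stephen, and Terlaky~\cite{DHST06} proved $2d\leq\mu(d)\leq d^2+1$ and conjectured that the upper bound is exact. Quadratic lower bounds were found by B\'ar\'any and Matou\v{s}ek~\cite{BM07}, Stephen and Thomas~\cite{ST08}, and Deza, Stephen, and Xie~\cite{DSX11}. Deza, Meunier, and Sarrabezolles~\cite{DMS14} improved them by proving Corollary~\ref{cor:DMS} below, through vertex deletion and a case analysis in an auxiliary directed graph. Sarrabezolles~\cite{Sar15} then settled the conjecture. Her proof, written for $n$ classes of size $n$, is an induction that combines two decompositions of the system with an acyclicity argument bounding the overlaps between the pieces.

Section~\ref{sec:proof} proves the following theorem by comparing the ranks of $n+1$ incidence matrices. The proof is self-contained.

\begin{theorem}\label{thm:main}
Let $m\geq2$ and $n\geq1$. An octahedral system with $n$ classes of size $m$ and no isolated vertex has at least $\min\big(m^2,\,n(m-2)+2\big)$ edges.
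\end{theorem}

The bound matches the constructions of~\cite[Proposition~2.6]{DMS14}. For $m\leq n$, both terms of the minimum are at least
$$m^2-2m+2=\left(\tfrac12m^2+\tfrac52m-11\right)+\tfrac12(m-4)(m-5)+3.$$
Since $(m-4)(m-5)\geq0$ for every integer $m$, the main theorem of~\cite{DMS14} follows.

\begin{corollary}[{\cite[Theorem~1.1]{DMS14}}]\label{cor:DMS}
If $4\leq m\leq n$, an octahedral system with $n$ classes of size $m$ and no isolated vertex has at least $\frac12m^2+\frac52m-11$ edges.
\end{corollary}

The case $m=n=d+1$ of Theorem~\ref{thm:main} gives the sharp geometric bound.

\begin{corollary}[\cite{Sar15}]
$\mu(d)\geq d^2+1$ for $d\geq1$.
\end{corollary}

The idea of following a rank as the classes are added one at a time comes from the splitting theorem of Lovitz and Petrov~\cite{LP23}. That theorem says that nonzero product tensors forming a connected matroid span a space of dimension at least $1+\sum_j(d_j-1)$, where $d_j$ is the dimension spanned by their $j$th factors. The Kneser theorem for codes of Mirandola and Z\'emor~\cite{MZ15} is closely related. Neither result is used here. Our contribution is to read the parity condition as a linear dependence among product tensors, the rows of the matrix $M_n$ below, and to observe that for these tensors the growth of the rank can be computed directly, without the ear decompositions of~\cite{LP23}. The easy case of the proof, which gives $m^2$, is the count made in~\cite[Proposition~3]{Sar15}.

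Section~\ref{sec:prop} contains two elementary properties of octahedral systems. Section~\ref{sec:add}, which is not needed for Theorem~\ref{thm:main}, treats classes of unequal sizes and answers the monotonicity question of~\cite{DMS14}.

\subsection{Definitions}
The vertex of an edge $e$ in $V_i$ is denoted by $e_i$, and the set of edges containing a vertex $v$ by $E_v$. A set of edges {\em covers} $V_i$ if each vertex of $V_i$ belongs to one of them.

For $0\leq j\leq n$, a {\em $j$-box} is a product $X_1\times\cdots\times X_j$ with $X_i\subseteq V_i$ and $|X_i|=2$. An edge $e$ {\em lies in} this box if $e_i\in X_i$ for all $i\leq j$. There is a single $0$-box, and every edge lies in it. A set of edges is {\em octahedral} if an even number of them lie in each $n$-box; the parity condition says that $E$ is octahedral. The class $V_j$ {\em splits} $E$ if $E_v$ is octahedral for every $v\in V_j$.

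Let $M_j$ be the matrix over $\F$ with a row for each edge and a column for each $j$-box, an entry being $1$ when the edge lies in the box. Its rank is denoted by $r_j$.

\section{Combinatorial properties of octahedral systems}\label{sec:prop}

Both statements of this section are known, and we include their proofs for completeness. Proposition~\ref{prop:cover} is~\cite[Lemma~1]{Sar15}; see also~\cite[Proposition~2.2]{DMS14}. Proposition~\ref{prop:block} is a form of the construction in~\cite[Proposition~2.4]{DMS14} and is used only in Section~\ref{sec:add}.

\begin{proposition}\label{prop:cover}
A nonempty octahedral set covers at least one class.
\end{proposition}

\begin{proof}
Otherwise each $V_i$ has a vertex $w_i$ belonging to no edge of the set. Any edge $e$ of the set is then the only one lying in $\{e_1,w_1\}\times\cdots\times\{e_n,w_n\}$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:block}
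Let $J\subseteq\{1,\ldots,n\}$ be nonempty, and prescribe a vertex in each $V_i$ with $i\notin J$. There is an octahedral set of $2+\sum_{j\in J}(|V_j|-2)$ edges, all containing the prescribed vertices, that covers $V_j$ for every $j\in J$.
\end{proposition}

\begin{proof}
Choose distinct $a_i,b_i\in V_i$ for $i\in J$. For $j\in J$, let $L_j$ consist of the $|V_j|$ edges containing the prescribed vertices, the $b_i$ with $i<j$, and the $a_i$ with $i>j$. Either $0$ or $2$ edges of $L_j$ lie in any $n$-box, so the symmetric difference of the $L_j$ is octahedral. Two of the $L_j$ share one edge if their indices are consecutive in $J$, and none otherwise. Hence $\sum_{j\in J}|V_j|-2(|J|-1)$ edges remain. Among them are the edge containing all the $a_i$, the edge containing all the $b_i$, and the edges of each $L_j$ avoiding $a_j$ and $b_j$. These cover the required classes.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

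\subsection{Technical lemma}
Lemma~\ref{lem:rank} measures the rank gained by taking one more class into account.

\begin{lemma}\label{lem:rank}
In an octahedral system, $r_j\geq r_{j-1}$ for $j=1,\ldots,n$. If $V_j$ does not split $E$, then $r_j\geq r_{j-1}+|V_j|-2$.
\end{lemma}

\begin{proof}
Let $\rho(e)$ be the row of $M_{j-1}$ indexed by $e$. For $v\in V_j$, let $U_v$ be the span of the $\rho(e)$ with $e\in E_v$. Put $I=\bigcap_{v\in V_j}U_v$ and $t=\dim I$. The row space of $M_{j-1}$ is the sum of the $U_v$, each of which contains $I$, so
\begin{equation}\label{eq:old}
r_{j-1}\leq t+\sum_{v\in V_j}(\dim U_v-t).
\end{equation}

A $j$-box has the form $B\times\{u,v\}$, where $B$ is a $(j-1)$-box and $u,v\in V_j$ are distinct. Define a linear map $\varphi$ from $\prod_{v\in V_j}U_v$ to the vectors indexed by $j$-boxes by
$$\varphi(x)\big(B\times\{u,v\}\big)=x_u(B)+x_v(B).$$
The tuple with $\rho(e)$ in position $e_j$ and zero elsewhere is sent to the row of $M_j$ indexed by $e$. Such tuples span the domain, so the image of $\varphi$ is the row space of $M_j$. The kernel consists of the constant tuples $(y,\ldots,y)$ with $y\in I$. Thus
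\begin{equation}\label{eq:new}
r_j=\Big(\sum_{v\in V_j}\dim U_v\Big)-t.
\end{equation}
Together, \eqref{eq:old} and~\eqref{eq:new} give $r_j-r_{j-1}\geq(|V_j|-2)\,t\geq0$.

If $V_j$ does not split $E$, then for some $w\in V_j$ an odd number of edges of $E_w$ lie in some $n$-box $X_1\times\cdots\times X_n$. For $v\in V_j$, let $x_v\in U_v$ be the sum of the $\rho(e)$ over the edges $e\in E_v$ with $e_i\in X_i$ for all $i>j$. The entry of $\varphi(x)$ at a $j$-box $B'$ is the parity of the number of edges lying in $B'\times X_{j+1}\times\cdots\times X_n$, so $\varphi(x)=0$. But $x_w(X_1\times\cdots\times X_{j-1})=1$. The kernel is therefore nonzero, that is, $t\geq1$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are two cases.

\medskip\noindent
{\em Case $(a)$:} some class $V_j$ splits $E$. The $m$ sets $E_v$ with $v\in V_j$ are disjoint, nonempty, and octahedral. Each has at least $m$ edges by Proposition~\ref{prop:cover}, so $|E|\geq m^2$.

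\medskip\noindent
{\em Case $(b)$:} no class splits $E$. The matrix $M_0$ is a column of ones, so $r_0=1$, and Lemma~\ref{lem:rank} gives $r_n\geq1+n(m-2)$. By the parity condition, the $|E|$ rows of $M_n$ sum to zero. Hence $|E|\geq r_n+1\geq n(m-2)+2$.
\end{proof}

\begin{remark}
If isolated vertices are allowed and $k\geq1$ classes are covered, the same two cases, applied to the covered classes only, give $|E|\geq\min(m^2,k(m-2)+2)$. For $m=n$, this is~\cite[Theorem~2]{Sar15}.
\end{remark}

\section{Additional results}\label{sec:add}

As in~\cite{DMS14}, write $\nu(m_1,\ldots,m_n)$ for the least number of edges of an octahedral system with $|V_i|=m_i$ and no isolated vertex. Lemma~\ref{lem:rank} suffices to compute it.

\begin{theorem}\label{thm:general}
Let $2\leq m_1\leq\ldots\leq m_n$ and put $m_0=1$. Then $\nu(m_1,\ldots,m_n)=\min_{0\leq k\leq n}f_k$, where
$$f_k=2m_k+\sum_{i>k}(m_i-2)+(m_1-2)\max(0,\,m_k-n+k).$$
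\end{theorem}

\begin{proof}
We begin with the lower bound. Removing an octahedral subset from an octahedral set leaves an octahedral set, so $E$ can be partitioned into inclusion-minimal nonempty octahedral sets $C_1,\ldots,C_s$. Let $J_\ell$ be the set of indices $j$ such that $V_j$ does not split $C_\ell$. By minimality, $C_\ell$ uses a single vertex of each $V_j$ with $j\notin J_\ell$. In particular, $J_\ell\neq\emptyset$ by Proposition~\ref{prop:cover}. Applying Lemma~\ref{lem:rank} to each $C_\ell$, as in Case~$(b)$ above, gives
$$|E|\geq2s+\sum_{\ell=1}^s\sum_{j\in J_\ell}(m_j-2).$$
Let $k\geq0$ be the largest index with $m_k\leq s$. For $i>k$, the class $V_i$ has more than $s$ vertices, none of them isolated, so $i$ belongs to some $J_\ell$. The double sum thus has a term $m_i-2$ for each of the $n-k$ indices $i>k$. It has at least $s\geq m_k$ terms in all, each at least $m_1-2$. Hence $|E|\geq f_k$.

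For the upper bound, Proposition~\ref{prop:block} with $J=\{1,\ldots,n\}$ attains $f_0$, and $f_1>f_0$. Let then $k\geq2$ and $s=m_k$. If $n-k\geq s$, partition $\{k+1,\ldots,n\}$ into nonempty sets $J_1,\ldots,J_s$. Otherwise, let $J_1,\ldots,J_s$ be the singletons $\{k+1\},\ldots,\{n\}$ together with $s-n+k$ copies of $\{1\}$. For each $i\leq k$, list all the vertices of $V_i$ as $v_{i,1},\ldots,v_{i,s}$, with repetitions if $m_i<s$. Let $C_\ell$ be given by Proposition~\ref{prop:block} for $J_\ell$, the prescribed vertex of a class $V_i$ with $i\notin J_\ell$ being $v_{i,\ell}$ if $i\leq k$ and arbitrary otherwise. The $C_\ell$ are disjoint, since they use different vertices of $V_k$. Their union is octahedral, covers every class, and has $f_k$ edges.
\end{proof}

Each $f_k$ is nondecreasing in every $m_i$, and enlarging a class decreases no term of the sorted list of class sizes. This answers the question that closes Section~3 of~\cite{DMS14}.

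\begin{corollary}
The function $\nu(m_1,\ldots,m_n)$ is nondecreasing in each $m_i$.
\end{corollary}

It is not strictly increasing: Theorem~\ref{thm:general} gives $\nu(2,2,3,3,3,3)=\nu(2,3,3,3,3,3)=6$.

\end{document}
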